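\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\sqnorm}[1]{\Vert #1\Vert_2^2}
\newcommand{\linorm}[1]{\Vert #1\Vert_{\Sigma^{-1}}^2}
\newcommand{\uMAP}{\hat u_{\mathrm{MAP}}}
\newcommand{\uCM}{\hat u_{\mathrm{CM}}}
\newcommand{\PsiLS}{\Psi_{\mathrm{LS}}}
\newcommand{\PsiBrg}{\Psi_{\mathrm{Brg}}}

\title{MAP Estimates are Proper Bayes Estimators:\\ A Proof by Dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For linear inverse problems with Gaussian noise and a log-concave prior, Burger and Lucka showed that the maximum-a-posteriori (MAP) estimate minimizes an expected Bregman cost. Their proof, like its later variants, rests on an integration by parts for a non-smooth density.

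In this article we give a proof of a few lines that differentiates neither the prior nor the posterior. The subgradient inequality, a dilation and Fatou's lemma show that the expected Bregman distance exceeds the posterior energy by at most the dimension. The excess is an affine function of the estimate, so it must be constant. The argument applies to every finite convex prior energy, without a Lipschitz condition, and shows at the same time that the expected cost is finite.
\end{abstract}

\section{Introduction}\label{sec:Intro}

Bayesian inversion produces a probability distribution, which in practice is often summarized by its mean or by its mode. The mean has long been justified as the minimizer of the expected squared error. Burger and Lucka \cite[Theorem~1]{BuLu14} found a comparable justification of the mode for log-concave priors, with a Bregman distance as the measure of error. The purpose of this paper is to give a simpler proof of their theorem.

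We work with the discrete model
\[
 f=Ku+\varepsilon,\qquad \varepsilon\sim\mathcal N(0,\Sigma),
\]
with data $f\in\R^m$, unknown $u\in\R^n$, an arbitrary matrix $K\in\R^{m\times n}$ and a positive definite covariance $\Sigma$ (cf.\ \cite{KaSo05}). The prior is proportional to $\exp(-\lambda\J(u))$, where $\J$ is convex and $\lambda>0$. Writing $\Vert y\Vert_A^2:=y^TAy$, the \emph{posterior} density and the \emph{posterior energy} are
\begin{equation}\label{eq:Post}
 p(u|f)\propto e^{-\Phi(u)},\qquad
 \Phi(u):=\tfrac12\linorm{Ku-f}+\lambda\J(u)-c_f .
\end{equation}
We choose the constant $c_f$ such that $\min\Phi=0$. Throughout, $f$ is fixed and $\Exp$ denotes integration over $u$ against $p(u|f)$. The two point estimates are:
\begin{itemize}
 \item a \emph{maximum-a-posteriori} (MAP) estimate $\uMAP$, i.e., any point with $\Phi(\uMAP)=0$;
 \item the \emph{conditional mean} (CM) estimate $\uCM:=\Exp[u]$.
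\end{itemize}

Section~\ref{sec:Known} recalls the notion of a Bayes estimator and reviews the existing proofs, together with the ideas we borrow. Section~\ref{sec:Proof} contains the theorem, its proof and two consequences. In Section~\ref{sec:Discussion} we discuss the scope of the argument.

\section{MAP Estimates as Bayes Estimators}\label{sec:Known}

\subsection{Bayes Costs}

Given a \emph{cost function} $\Psi(u,\hat u)\geqslant0$, a \emph{Bayes estimator} assigns to each $f$ a minimizer of
\[
 \hat u\longmapsto\Exp[\Psi(u,\hat u)]=\int\Psi(u,\hat u)\,p(u|f)\,\rmd u .
\]
For a proper prior, averaging over $f$ shows that such an estimator also minimizes the expected cost under the joint law of $u$ and $f$. The theorem of \cite{BuLu14} provides a quadratic cost for $\uCM$ and a Bregman cost for $\uMAP$. The first claim is the usual bias--variance decomposition, so the difficulty lies in the second.

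\subsection{Earlier Proofs}

The proof in \cite{BuLu14} expands the cost around $\uMAP$ with the three-point identity for Bregman distances and inserts the optimality condition. The remaining cross term vanishes because
\begin{equation}\label{eq:Score}
 \int\nabla_u\,p(u|f)\,\rmd u=0,
\end{equation}
which is obtained from Rademacher's theorem, Gauss' theorem on large balls and a decay estimate. Burger, Dong and Sciacchitano \cite{BuDoSc16} extend this argument to other noise models. Helin and Burger \cite{HeBu15} treat infinite dimensions under the assumption of Fomin differentiability, which amounts to an integration by parts formula. The cost is a multiple of the Bregman distance of the whole posterior energy; this is the viewpoint of Pereyra \cite{Pe19} (see also \cite{BuDoSc16,GrNi21}), and we adopt it. For denoising, Darbon and Langlois \cite{DaLa21} removed the Lipschitz condition on $\J$ in a study of Hamilton--Jacobi equations.

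The shortest complete proof that we can assemble from the literature combines Pereyra's viewpoint with the proof of \eqref{eq:Score} by Cordero-Erausquin and Klartag \cite[Lemma~4]{CoKl15}. It requires
\begin{itemize}
 \item differentiability of the density almost everywhere,
 \item a separate estimate showing that its gradient is integrable,
 \item Fubini's theorem and the fundamental theorem of calculus for locally Lipschitz functions along lines,
 \item the vanishing of the boundary terms at infinity.
\end{itemize}
The proof below needs none of these steps.

\subsection{Related Inequalities}

Our point is that an upper bound for the expected cost already determines it up to a constant, and that an upper bound for a non-negative integrand needs only Fatou's lemma. The bound itself is essentially known. It follows from
\[
 \Exp\,\langle\nabla\Phi(u),u-v\rangle\leqslant n,
\]
which is derived in the proof of \cite[Lemma~5]{CoKl15} by bounding the integrand from below and applying the divergence theorem on smooth convex sets. There, \eqref{eq:Score} is proved independently of this inequality. We obtain our bound by integrating a convexity inequality along a dilation and letting the dilation factor tend to one, a device used by Bobkov and Madiman \cite{BoMa11} to bound the entropy of a log-concave density. We are not aware of an earlier proof of the Bayes property along these lines.

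\section{A Short Proof of the Characterization}\label{sec:Proof}

Let $\J:\R^n\to\R$ be convex, and assume that for some $a>0$ and $b\in\R$
\begin{equation}\label{eq:Growth}
 \sqnorm{Ku}+\lambda\J(u)\geqslant a\Vert u\Vert_2-b\qquad\text{for all }u\in\R^n .
\end{equation}
These are the assumptions of \cite{BuLu14}, with Lipschitz continuity weakened to finiteness.

Condition \eqref{eq:Growth} serves only to make the objects of Section~\ref{sec:Intro} well defined. Indeed, for a small $c\in(0,1]$ we have $\frac12\linorm{Ku-f}\geqslant c^{-1}\sqnorm{K(cu)}-\text{const.}$, and convexity gives $\J(u)\geqslant c^{-1}\J(cu)-\text{const.}$ Applying \eqref{eq:Growth} at $cu$ shows that the energy in \eqref{eq:Post} grows at least linearly. Being continuous, it attains its minimum, and the posterior is normalizable with finite moments.

\begin{defi}
Fix a measurable choice of subgradients $q(u)\in\partial\J(u)$, for instance those of least norm. The Bregman distance of $\J$ is
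\[
 D_\J(v,u):=\J(v)-\J(u)-\langle q(u),v-u\rangle\geqslant0 .
\]
\end{defi}

Non-negativity is just the definition of a subgradient. Every choice of $q$ is allowed in what follows, which includes the convention of \cite{BuLu14} that $q=\J'$ outside a null set.

\subsection{The Bayes Cost Functions and Their Minimizers}

\begin{defi}[\cite{BuLu14}]
For $L\in\R^{n\times n}$ and $\beta\geqslant0$, set
\begin{align*}
 \PsiLS(u,v)&:=\linorm{K(v-u)}+\beta\sqnorm{L(v-u)},\\
 \PsiBrg(u,v)&:=\linorm{K(v-u)}+2\lambda D_\J(v,u).
\end{align*}
\end{defi}

\begin{theo}\label{theo:Main}
Under the above assumptions, $\uCM$ is a Bayes estimator for $\PsiLS$, and the Bayes estimators for $\PsiBrg$ are exactly the MAP estimates. More precisely, there is a constant $C=C(f)\in[0,n]$ such that for all $v\in\R^n$
\begin{align}
 \Exp[\PsiLS(u,v)]&=\Exp[\PsiLS(u,\uCM)]+\PsiLS(\uCM,v),\label{eq:RiskLS}\\
 \Exp[\PsiBrg(u,v)]&=2\Phi(v)+2C.\label{eq:RiskBrg}
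\end{align}
\end{theo}

\begin{proof}
The cost $\PsiLS(u,v)$ is a non-negative quadratic form in $v-u=(v-\uCM)+(\uCM-u)$. Its cross term has mean zero, which gives \eqref{eq:RiskLS}.

For \eqref{eq:RiskBrg}, put $g(u):=K^T\Sigma^{-1}(Ku-f)+\lambda q(u)$. Expanding the square shows that
\begin{equation}\label{eq:D}
 D(v,u):=\tfrac12\PsiBrg(u,v)=\Phi(v)-\Phi(u)-\langle g(u),v-u\rangle .
\end{equation}
Fix $v\in\R^n$ and $t>0$. Using first $D(u+t(u-v),u)\geqslant0$ and then $\Phi(u)\geqslant0$, we get
\[
 \Phi\big(u+t(u-v)\big)\;\geqslant\;\Phi(u)+t\langle g(u),u-v\rangle
 \;\geqslant\;\Phi(u)+t\big(D(v,u)-\Phi(v)\big).
\]
Apply $s\mapsto e^{-s}$, normalize and integrate over $u$. The dilation $u\mapsto u+t(u-v)$ has determinant $(1+t)^n$, so
\[
 (1+t)^{-n}=\int p\big(u+t(u-v)\,\big|\,f\big)\,\rmd u
 \;\leqslant\;e^{t\Phi(v)}\,\Exp\big[e^{-tD(v,u)}\big].
\]
Equivalently,
\[
 \Exp\bigg[\frac{1-e^{-tD(v,u)}}{t}\bigg]\leqslant\frac{1-(1+t)^{-n}e^{-t\Phi(v)}}{t}.
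\]
The integrand is non-negative. Letting $t\downarrow0$, Fatou's lemma yields
\begin{equation}\label{eq:Bound}
 0\leqslant\Exp[D(v,u)]\leqslant n+\Phi(v)\qquad\text{for all }v\in\R^n .
\end{equation}
By \eqref{eq:D}, $D(v,u)-\Phi(v)$ is affine in $v$. By \eqref{eq:Bound}, its expectation is finite, hence also affine in $v$, and is at most $n$. An affine function that is bounded above on $\R^n$ is constant. Thus $\Exp[D(v,u)]=\Phi(v)+C$ with $C\leqslant n$, and taking $v=\uMAP$ shows $C\geqslant0$.

The minimizing properties of $\uCM$ and $\uMAP$ are read off from \eqref{eq:RiskLS} and \eqref{eq:RiskBrg}.
\end{proof}

\subsection{Average Optimality and Comparison of the Estimates}

Two further results of \cite{BuLu14} follow directly. First, \eqref{eq:D} gives
\[
 \langle g(u),v\rangle=\big(D(0,u)-\Phi(0)\big)-\big(D(v,u)-\Phi(v)\big),
\]
and both brackets are integrable with mean $C$. Hence $g$ is integrable with mean zero, i.e.,
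\[
 K^T\Sigma^{-1}(K\uCM-f)+\lambda\,\Exp[q(u)]=0 .
\]
This is the average optimality condition of \cite[Section~3.3]{BuLu14}. It is equivalent to \eqref{eq:Score}, which has thus become a consequence of the theorem.

Second, subtract \eqref{eq:RiskLS} with $\beta=0$ from \eqref{eq:RiskBrg}, and compare $v=\uCM$ with $v=\uMAP$. This gives the Bregman inequality of \cite[Theorem~2]{BuLu14} with its exact gap:
\[
 \Exp[D_\J(\uCM,u)]-\Exp[D_\J(\uMAP,u)]
 =\frac1\lambda\Big(\Phi(\uCM)+\tfrac12\linorm{K(\uCM-\uMAP)}\Big)\geqslant0 .
\]

\section{Discussion and Conclusions}\label{sec:Discussion}

We have derived the Bayes property of the MAP estimate from the subgradient inequality, an affine change of variables and Fatou's lemma. The single estimate \eqref{eq:Bound} supplies both the integrability and the cancellation that are otherwise established separately. Kinks of $\J$, as in $\ell_1$ and total variation priors, need no attention. Neither does rapid growth, so Gaussian and $\ell_r$ energies with $r>1$, which are not globally Lipschitz, are covered as well.

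The noise model entered the proof of \eqref{eq:RiskBrg} only through \eqref{eq:D}. The same lines therefore apply to any finite convex $\Phi$ with $\min\Phi=0$ and $\int e^{-\Phi}<\infty$, with $D$ the Bregman distance of $\Phi$. In particular, they give the characterization of the MAP estimate for non-Gaussian noise in \cite{BuDoSc16}.

Finiteness of $\J$ is what makes \eqref{eq:Bound} available on all of $\R^n$. In \cite{BuLu14} the range of $\J$ is written as $\R\cup\{\infty\}$, but Lipschitz continuity on $\R^n$ excludes the value $\infty$, and the theorem can fail if this value is admitted. For example, take $n=m=1$, $K=\Sigma=1$ and $f=0$, and let $\J$ be $0$ on $[0,1]$ and $\infty$ elsewhere. For $u\in(0,1)$, the cost $\PsiBrg(u,v)$ equals $(v-u)^2$ if $v\in[0,1]$ and is infinite otherwise. Its Bayes estimator is therefore $\uCM>0$, whereas $\uMAP=0$. For Bayes estimators under such hard constraints we refer to \cite{Pe19,DaLa21}.

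\end{document}
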